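\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,urlcolor=blue]{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\K}{\Bbbk}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\oP}{\overline{P}}
\newcommand{\oR}{\overline{R}}
\newcommand{\oI}{\overline{I}}
\newcommand{\oJ}{\overline{J}}
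\newcommand{\wR}{\widehat{R}}
\newcommand{\woR}{\widehat{\overline{R}}}
\newcommand{\ow}{\overline{\omega}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Fitt}{Fitt}

\begin{document}

\title[The comparison theorem for jump loci]
{A short proof of the comparison theorem for nonabelian cohomology jump loci}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Dimca and Papadima proved that, near the origin, the representation variety of
a space and its cohomology jump loci are analytically isomorphic to the variety
of flat connections on a finite model and its resonance loci. We give a short
proof of this theorem in its full generality. It constructs one formal map in
each direction, with no uniqueness or functoriality, and then counts dimensions.
Apart from textbook material, it uses only the untwisted De Rham theorem and
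Artin approximation.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of results}
\label{sec:intro}

The twisted Betti numbers of a space vary with the local system, and they jump
along algebraic sets. Close to the trivial local system, these sets can be
computed by linear algebra in any finite model of the De Rham algebra. This is
the main theorem of Dimca and Papadima \cite{DP}. The proofs known to us first
establish an equivalence between two deformation theories. We show that this
equivalence can be bypassed.

\subsection{Topological and algebraic jump loci}
\label{ss:loci}

Let $\K$ be $\mathbb{R}$ or $\mathbb{C}$. Fix a linear algebraic group $\BB$
over $\K$, with Lie algebra $\bb$, and a rational representation
$\iota\colon \BB\to\GL(V)$, with tangent map $\theta\colon\bb\to\gl(V)$.

Let $X$ be a connected CW complex with fundamental group $G$. The
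\emph{characteristic varieties} of $X$ are the following subsets of
$\cH(G,\BB)=\Hom(G,\BB)$:
\[
\V^i_r(X,\iota)=\{\rho \mid \dim_\K H^i(X,{}_{\iota\rho}V)\ge r\}.
\]

Let $\A$ be a commutative differential graded algebra (CDGA) over $\K$, graded
in non-negative degrees. We put on $\A\otimes\bb$ the bracket
$[a\otimes b,a'\otimes b']=aa'\otimes[b,b']$. An element
$\omega\in\A^1\otimes\bb$ is a \emph{flat connection} if its curvature
$d\omega+\frac12[\omega,\omega]$ vanishes. The operator
$d_\omega=d+\theta(\omega)$ on $\A\otimes V$ then has square zero. The
\emph{resonance varieties} of $\A$ are the following subsets of the set
$\F(\A,\bb)$ of flat connections:
\[
\R^i_r(\A,\theta)=\{\omega \mid \dim_\K H^i(\A\otimes V,d_\omega)\ge r\}.
\]

\subsection{Finite models}
\label{ss:models}

Let $1\le q\le\infty$. A cochain map is a \emph{$q$-equivalence} if it is
bijective on $H^i$ for $i\le q$ and injective on $H^{q+1}$. We write
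$\A\simeq_q\B$ when two CDGAs are joined by a finite zigzag of CDGA maps that
are $q$-equivalences.

We write $\Omega(X)$ for Sullivan's De Rham algebra \cite{S}. An element of
$\Omega(X)$ assigns to each singular simplex $\sigma\colon\Delta_p\to X$ a
smooth $\K$-valued form on $\Delta_p$, compatibly with faces and degeneracies.

A space is \emph{$q$-finite} if it is homotopy equivalent to a connected CW
complex with finitely many cells of dimension $\le q$. The CDGA $\A$ is
\emph{$q$-finite} if $\A^0=\K$ and $\bigoplus_{i\le q}\A^i$ is
finite-dimensional. Nothing is assumed in degree $q+1$.

\subsection{The comparison theorems}
\label{ss:results}

We prove the first two theorems of \cite{DP}, of which the second is the main
one. The subscripts $(1)$ and $(0)$ denote analytic germs at the trivial
representation and at the zero connection.

\begin{thm}[Dimca--Papadima]
\label{thm:A}
For a finitely generated group $G$, the germ $\cH(G,\BB)_{(1)}$ is determined,
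up to isomorphism, by $\bb$ and the $1$-minimal model of $G$.
\end{thm}

\begin{thm}[Dimca--Papadima]
\label{thm:B}
Let $1\le q\le\infty$. Suppose that $X$ and $\A$ are $q$-finite and that
$\Omega(X)\simeq_q\A$.
\begin{enumerate}
\item\label{B1}
There is an isomorphism of analytic germs
$e\colon\F(\A,\bb)_{(0)}\to\cH(G,\BB)_{(1)}$ that carries
$\R^i_r(\A,\theta)_{(0)}$ onto $\V^i_r(X,\iota)_{(1)}$, for all $i\le q$ and
all $r\ge0$.
\item\label{B2}
If $\BB$ is abelian, then $\F(\A,\bb)=H^1(\A)\otimes\bb$, which the zigzag
identifies with $\Hom(G,\bb)$, and one may take
$e(\omega)=\exp_\BB\circ\,\omega$.
\end{enumerate}
\end{thm}

In \cite{DP}, Theorem \ref{thm:B} is stated for reduced germs. The isomorphism
constructed below also respects the natural non-reduced structures, which are
described in Section \ref{sec:ideals}.

\subsection{Earlier proofs}
\label{ss:earlier}

Theorem \ref{thm:B} extends results of Goldman and Millson \cite{GM}, of
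Esnault, Schechtman and Viehweg \cite{ESV}, and of Dimca, Papadima and Suciu
\cite{DPS}. Its original proof identifies two functors of Artin rings, using
minimal models, Malcev completion and the equivalence theorem of \cite{GM}. It
then compares the jump loci by means of the twisted De Rham theorem of
\cite{GT}, a Mittag-Leffler argument and primary decomposition.

The closest work, and the shortest earlier route known to us, is due to Budur
and Wang \cite{BW}. For manifolds and $\BB=\GL_n(\mathbb{C})$, they describe the
non-reduced germs at an arbitrary representation. They start from the
Goldman--Millson theory of flat connections modulo gauge equivalence, in its
augmented form, and from the De Rham theorem for flat bundles. They add jump
ideals, whose invariance they prove with minimal free resolutions. The
$L_\infty$ version of Budur and Rubi\'o \cite{BR} and the naturality results of
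Papadima and Suciu \cite{PS} rest on the same deformation theory. Suciu
\cite{Su} has recently proved, over any algebraically closed field of
characteristic zero, that germs of rank one resonance varieties are invariant
under $q$-equivalence.

The proof given here dispenses with gauge equivalence, the Goldman--Millson
theorems, minimal models, minimal resolutions and Malcev completion, and it
quotes no twisted De Rham theorem. Like the earlier proofs, it relies on Artin
approximation for convergence. We do not address nontrivial base points, or
naturality with respect to maps.

\section{A guide to the proof}
\label{sec:guide}

Two Noetherian local $\K$-algebras with residue field $\K$ that surject onto
each other have the same Hilbert function, so both surjections are
isomorphisms. It is therefore enough to produce \emph{some} formal map
$\F\to\cH$ and \emph{some} formal map $\cH\to\F$, each bijective on tangent
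spaces. They need not be inverse to each other, and they may depend on choices.
Thus we only ever have to solve equations, and never have to compare two
solutions.

There are three equations, each solved by successive approximation. The first
lifts a flat connection along a surjective $q$-equivalence
(Section \ref{sec:model}). The other two turn a flat connection on $X$ into a
representation, and a representation into a flat connection
(Section \ref{sec:mon}).

Along the way we carry the twisted cohomology, regarded as a functor of the
coefficient module. By Schanuel's lemma, this functor determines the equations
of the jump loci (Section \ref{sec:ideals}). Hence jump ideals are needed only
for $X$ and for $\A$, and not for the infinite-dimensional algebras in between.

The two substantial results that we quote are the untwisted De Rham theorem
(Theorem \ref{thm:dr}) and Artin's theorem (Theorem \ref{thm:artin}). Both are
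also used in \cite{DP}.

The individual devices have precedents. The counting argument is the one behind
the uniqueness of hulls in \cite{Sch}, and a variant of it follows the use of
Artin approximation in \cite{DP}. Passing to surjections is Brown's
factorization \cite{Br}; see \cite{MR} for its use in a theorem of
Goldman--Millson type. The lifting argument and the developing map are
classical, cf.\ \cite{GM}. Simplicial averaging in unipotent groups is due to
Yekutieli \cite{Y}, and we define the average by the center of mass equation of
\cite{Ka}. The jump ideals are those of \cite{BW}, and the functors in
Section \ref{sec:ideals} are Auslander's coherent functors \cite{Au}. Our
contribution is the observation that the counting argument and Schanuel's lemma
together make the equivalence theorems unnecessary.

\section{Algebraic preliminaries}
\label{sec:prel}

We introduce formal families of connections and of representations, together
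with the relation between them that all our constructions will respect. The
theorems are homotopy invariant, so from now on $X$ is a connected CW complex
with finite $q$-skeleton. The group $G$ acts on the left on the universal cover
$\tX$. We fix a closed embedding $\BB\subseteq\GL_N$.

\subsection{Formal coefficients}
\label{ss:formal}

Throughout, $(S,\m)$ is a complete Noetherian local $\K$-algebra with residue
field $\K$. For a vector space $W$, put
$W\hot\m=\varprojlim W\otimes\m/\m^n$, and define $W\hot S$ in the same way.
The space $W\hot\m$ is complete for a filtration whose graded pieces are
$W\otimes\m^n/\m^{n+1}$. Congruences modulo $\m^n$ refer to this filtration.

A \emph{flat connection over $S$} on a CDGA $\B$ is an element
$\omega\in(\B^1\otimes\bb)\hot\m$ with zero curvature.

Let $U$ be the kernel of $\BB(S)\to\BB(\K)$. The exponential is an analytic
chart of $\BB$ at $1$, so its Taylor series maps $\bb\otimes\m$ bijectively
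onto $U$. A \emph{representation over $S$} is a homomorphism
$\rho\colon G\to U$.

\subsection{Periods and twisted cochains}
\label{ss:inv}

Let $z$ be a flat connection $\omega$ or a representation $\rho$ over $S$. Put
$H^1=H^1(\B)$ in the first case and $H^1=\Hom(G,\K)$ in the second.

Call an integer $n\ge2$ \emph{admissible} if $n=2$ or if $\bb$ is abelian. For
such $n$, all brackets of elements with coefficients in $\m$ vanish modulo
$\m^n$. So, modulo $\m^n$, the form $\omega$ is closed and the map $\log\rho$ is
additive. In either case we obtain a \emph{period class}
\[
[z]_n\in H^1\otimes\bb\otimes\m/\m^n .
\]

For an $S$-module $M$ of finite length, define complexes of $S$-modules
\begin{equation}
\label{eq:cochains}
\begin{aligned}
C^\bullet(\omega,M)&=\bigl(\B^\bullet\otimes V\otimes M,\ d+\theta(\omega)\bigr),\\
C^\bullet(\rho,M)&=\Hom_G\bigl(C_\bullet(\tX),V\otimes M\bigr).
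\end{aligned}
\end{equation}
Here $C_\bullet(\tX)$ is the cellular chain complex, and $G$ acts on
$V\otimes M$ through $\iota\rho$. Both complexes are exact functors of $M$. For
$M=\K$ they are the untwisted complexes, tensored with $V$. We denote their
cohomology by $H^\bullet(z,M)$.

\begin{definition}
\label{def:match}
Let each of $z,z'$ be a flat connection or a representation over $S$, and let an
identification of their spaces $H^1$ be given. We say that $z$ and $z'$ are
\emph{matched} if
\begin{enumerate}
\item[(M1)] $[z]_n=[z']_n$ for every admissible $n$;
\item[(M2)] for each $i\le q$ there are $S$-linear isomorphisms
$H^i(z,M)\cong H^i(z',M)$, natural in the finite length module $M$.
\end{enumerate}
\end{definition}

This relation is symmetric and transitive, provided that the identifications
are inverted and composed accordingly. Condition (M2) will always come from the
next lemma.

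\begin{lemma}
\label{lem:length}
Let $f_M\colon C^\bullet(M)\to D^\bullet(M)$ be a natural transformation between
exact functors from finite length $S$-modules to cochain complexes. If $f_\K$ is
a $q$-equivalence, then so is every $f_M$.
\end{lemma}

\begin{proof}
The map $f_M$ is a $q$-equivalence if and only if its cone has no cohomology in
degrees $\le q$. The cone is an exact functor of $M$, so this property is stable
under extensions. Every $M$ is an iterated extension of copies of $\K$.
\end{proof}

\section{Change of model}
\label{sec:model}

In this section we move a flat connection along a zigzag of $q$-equivalences.
No connectivity or finiteness is required of the algebras.

\begin{lemma}
\label{lem:lift}
Let $p\colon\E\to\B$ be a surjective $1$-equivalence of CDGAs. Every flat
connection $\omega$ over $S$ on $\B$ is the image of a flat connection over $S$
on $\E$.
\end{lemma}

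\begin{proof}
Let $\cK=\ker p$. Since $H^1(p)$ is onto and $H^2(p)$ is injective, we have
$H^2(\cK)=0$. Using a linear section of $p$, lift $\omega$ to
$\eta\in(\E^1\otimes\bb)\hot\m$. The curvature $\kappa$ of $\eta$ lies in
$(\cK^2\otimes\bb)\hot\m$.

Suppose that $\kappa\equiv0 \bmod \m^n$, as is the case for $n=1$. By the
Bianchi identity, $d\kappa=[\kappa,\eta]\equiv0\bmod\m^{n+1}$. Hence
$\kappa\equiv d\zeta\bmod\m^{n+1}$ for some
$\zeta\in\cK^1\otimes\bb\otimes\m^n$. Then $\eta-\zeta$ is again a lift of
$\omega$, and its curvature vanishes modulo $\m^{n+1}$. These successive lifts
converge to a flat one.
\end{proof}

\begin{prop}
\label{prop:model}
Suppose that $\B\simeq_q\B'$, and identify $H^1(\B)$ with $H^1(\B')$ by the
zigzag. Every flat connection over $S$ on $\B$ is matched with a flat connection
over $S$ on $\B'$.
\end{prop}

\begin{proof}
If $f$ is a $q$-equivalence of CDGAs and $\omega$ is a flat connection on its
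source, then $\omega$ and $f(\omega)$ are matched. Indeed, (M1) is clear, and
(M2) follows from Lemma \ref{lem:length}, applied to $f\otimes V\otimes M$.

It remains to cross a $q$-equivalence $f\colon\B'\to\B$ against its direction.
Let $\K[t,dt]$ be the algebra of polynomial forms on the line, and consider the
CDGA
\[
\E=\{(b',\phi)\in\B'\times(\B\otimes\K[t,dt]) \mid \phi|_{t=0}=f(b')\},
\]
with the maps $p'(b',\phi)=b'$ and $p(b',\phi)=\phi|_{t=1}$. The map $p'$ has
the section $s(b')=(b',f(b'))$. Its kernel is the tensor product of $\B$ with
the acyclic ideal $(t,dt)$. So $p'$ and $s$ induce inverse isomorphisms in
cohomology. Since $ps=f$, the map $p$ is a $q$-equivalence, and
$H^1(p)=H^1(f)H^1(p')$. Moreover, $p$ is onto, because $p(0,b\otimes t)=b$.

By Lemma \ref{lem:lift}, a flat connection on $\B$ has the form $p(\eta)$ with
$\eta$ flat. It is matched with $\eta$, and hence with $p'(\eta)$.
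\end{proof}

\section{Monodromy}
\label{sec:mon}

We now pass from flat connections on $\Omega(X)$ to representations, and back.
The topological input is the following classical result; see \cite[\S7]{S} or
\cite[Chapter 2]{Du}.

\begin{theorem}[De Rham theorem]
\label{thm:dr}
For every space $Y$, integration over simplices is a quasi-isomorphism from
$\Omega(Y)$ to the complex of singular cochains on $Y$ with coefficients in $\K$.
\end{theorem}

In particular, integration along loops identifies $H^1(\Omega(X))$ with
$\Hom(G,\K)$. Also, $H^0(\Omega(\tX))=\K$ and $H^1(\Omega(\tX))=0$. The singular
simplices of $X$ are the $G$-orbits of those of $\tX$, so
$\Omega(X)=\Omega(\tX)^G$.

\subsection{Developing maps}
\label{ss:dev}

By the Campbell--Hausdorff formula, the matrices $g=e^\xi$ with
$\xi\in(\Omega^0(\tX)\otimes\bb)\hot\m$ form a group $U(\tX)$. Its constant
elements form the group $U$. The rule $\iota(g)=e^{\theta(\xi)}$ is
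multiplicative, and extends $\iota$ from $U$ to $U(\tX)$. The usual formula
\begin{equation}
\label{eq:dexp}
g^{-1}dg=\sum_{l\ge0}\frac{(-\ad_\xi)^l}{(l+1)!}\,d\xi
\end{equation}
shows that $g^{-1}dg$ lies in $(\Omega^1(\tX)\otimes\bb)\hot\m$, and that
$d\,\iota(g)=\iota(g)\,\theta(g^{-1}dg)$. The connection $g^{-1}dg$ is flat,
since $d(g^{-1}dg)=-(g^{-1}dg)^2$.

Let $\omega$ be a flat connection on $\Omega(X)$ and $\rho$ a representation,
both over $S$. We call $g\in U(\tX)$ a \emph{developing map} for
$(\omega,\rho)$ if
\begin{equation}
\label{eq:dev}
g^{-1}dg=\omega
\qquad\text{and}\qquad
\gamma^*g=\rho(\gamma)\,g\quad\text{for all }\gamma\in G .
\end{equation}

\begin{lemma}
\label{lem:integrate}
For every $\omega$ there are $\rho$ and $g$ satisfying \eqref{eq:dev}.
\end{lemma}

\begin{proof}
Suppose that $g=e^\xi$ is such that $\eta=\omega-g^{-1}dg$ vanishes modulo
$\m^n$. For $n=1$ we may take $\xi=0$. Both $\omega$ and $g^{-1}dg$ are flat, so
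\[
d\eta=-\tfrac12[\omega+g^{-1}dg,\eta]\equiv0\mod\m^{n+1}.
\]
Since $H^1(\Omega(\tX))=0$, we have $\eta\equiv d\zeta\bmod\m^{n+1}$ for some
$\zeta\in\Omega^0(\tX)\otimes\bb\otimes\m^n$. By \eqref{eq:dexp}, replacing
$\xi$ by $\xi+\zeta$ makes $\eta$ vanish modulo $\m^{n+1}$. In the limit we get
$dg=g\omega$.

As $\omega$ is $G$-invariant, $\gamma^*g$ satisfies the same equation. Hence
$\rho(\gamma):=(\gamma^*g)g^{-1}$ has zero differential, and so lies in $U$.
Finally, $(\gamma\delta)^*g=\delta^*(\rho(\gamma)g)=\rho(\gamma)\rho(\delta)g$,
which shows that $\rho$ is a homomorphism.
\end{proof}

\begin{lemma}
\label{lem:average}
For every $\rho$ there are $\omega$ and $g$ satisfying \eqref{eq:dev}.
\end{lemma}

\begin{proof}
Since $G$ acts freely, there is a map of sets $h\colon\tX\to U$ with
$h(\gamma v)=\rho(\gamma)h(v)$. Let $\sigma\colon\Delta_p\to\tX$ be a singular
simplex, with vertices $v_0,\dots,v_p\in\tX$, and let $t_0,\dots,t_p$ be the
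barycentric coordinates. Consider the equation
\begin{equation}
\label{eq:mass}
\sum_{j=0}^p t_j\log\bigl(e^{-\xi}h(v_j)\bigr)=0,
\qquad \xi\in(C^\infty(\Delta_p)\otimes\bb)\hot\m .
\end{equation}
By the Campbell--Hausdorff formula and the relation $\sum t_j=1$, it has the
form
\[
\xi=\sum_{j=0}^p t_j\bigl(\log h(v_j)+Q_j(\xi)\bigr),
\]
where $Q_j(\xi)$ is a series of brackets of length $\ge2$ in $\xi$ and
$\log h(v_j)$. The right side modulo $\m^{n+1}$ depends only on $\xi$ modulo
$\m^n$. Hence \eqref{eq:mass} has exactly one solution $\xi_\sigma$. Put
$g_\sigma=e^{\xi_\sigma}$.

A face or degeneracy map pulls $t_j$ back to the sum of the coordinates of the
vertices that it sends to the $j$-th vertex. It therefore pulls \eqref{eq:mass}
back to the equation of the corresponding face or degeneracy of $\sigma$. By
uniqueness, the $g_\sigma$ define an element $g\in U(\tX)$. Likewise,
$\log(\rho(\gamma)g_\sigma)$ solves the equation of $\gamma\sigma$, so
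$\gamma^*g=\rho(\gamma)g$. The flat connection $\omega=g^{-1}dg$ is then
$G$-invariant, that is, it is defined on $X$.
\end{proof}

\begin{prop}
\label{prop:mon}
Every flat connection over $S$ on $\Omega(X)$ is matched with a representation
over $S$. Conversely, every representation over $S$ is matched with such a
connection.
\end{prop}

\begin{proof}
By the two lemmas, it suffices to show that $\omega$ and $\rho$ are matched
whenever they have a developing map $g=e^\xi$.

For admissible $n$, equations \eqref{eq:dev} reduce modulo $\m^n$ to
$d\xi=\omega$ and $\gamma^*\xi-\xi=\log\rho(\gamma)$. Integrating along a path
from a point $v\in\tX$ to $\gamma v$ gives
$\int_\gamma\omega\equiv\log\rho(\gamma)$. This is (M1).

To an element $w\in\Omega(X)\otimes V\otimes M$, assign the singular cochain
\[
\sigma\longmapsto\int_\sigma\iota(g)\,w\ \in V\otimes M
\]
on $\tX$. It is $G$-equivariant, by the second equation in \eqref{eq:dev}. The
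first equation gives $d(\iota(g)w)=\iota(g)(dw+\theta(\omega)w)$, so the
assignment is a cochain map, by Stokes' formula. It is $S$-linear and natural
in $M$. Its target, the complex of equivariant singular cochains, is exact in
$M$, because $G$ permutes the simplices freely.

For $M=\K$ this is the map of Theorem \ref{thm:dr} for $X$, tensored with $V$.
By Lemma \ref{lem:length}, it is a quasi-isomorphism for every $M$. Singular and
cellular cohomology with local coefficients are naturally isomorphic, and (M2)
follows.
\end{proof}

\section{Jump ideals}
\label{sec:ideals}

From here on, $\A$ is $q$-finite. We write down equations for the jump loci, and
show that they can be read off from the cohomology functors in (M2).

\subsection{Fitting ideals}
\label{ss:fitt}

Let $\Lambda$ be a Noetherian $\K$-algebra and $L$ a $\Lambda$-module with $b$
generators. The ideal $\Fitt_s(L)$ is generated by the minors of size $b-s$ of a
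presentation matrix, and equals $\Lambda$ for $s\ge b$. It does not depend on
the presentation, and it commutes with base change \cite[\S20.2]{Ei}. Directly
from the definition, $\Fitt_{s+n}(L\oplus\Lambda^n)=\Fitt_s(L)$. Over a field,
$\Fitt_s(L)=0$ if and only if $\dim L>s$.

\subsection{Equations of the jump loci}
\label{ss:eq}

Let $z$ be a homomorphism $G\to\BB(\Lambda)$, or a flat element of
$\A^1\otimes\bb\otimes\Lambda$. Formulas \eqref{eq:cochains} define
$C^\bullet(z,M)$ for every $\Lambda$-module $M$. For $j\le q$ we have
$C^j(z,M)=M^{c_j}$, where $c_j$ is $\dim V$ times the number of $j$-cells of $X$,
or $\dim V\cdot\dim\A^j$, respectively.

The module $C^{j+1}(z,M)$ is a product or a sum of copies of $M$. So the
$j$-cocycles are the common zeros in $M^{c_j}$ of a family of linear forms with
coefficients in $\Lambda$. This family does not depend on $M$; it may be
infinite when $j=q$. Let $L_j$ be the quotient of $\Lambda^{c_j}$ by the span of
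the coefficient vectors. The module of $j$-cocycles is then
$\Hom_\Lambda(L_j,M)$. Put $L_{-1}=0$ and $c_{-1}=0$. For $0\le i\le q$ we get
an exact sequence of functors of $M$,
\begin{multline}
\label{eq:res}
0\to\Hom_\Lambda(L_{i-1},-)\to\Hom_\Lambda(\Lambda^{c_{i-1}},-)\\
\to\Hom_\Lambda(L_i,-)\to H^i(z,-)\to0 .
\end{multline}
For $r\ge1$, define the \emph{jump ideal}
\[
J^i_r(z)=\Fitt_{r-1+c_{i-1}}(L_i\oplus L_{i-1})\subseteq\Lambda .
\]
It commutes with base change, as the modules $L_j$ do, and it equals $\Lambda$
for $r>c_i$. When $\Lambda=\K$, counting dimensions in \eqref{eq:res} shows that
$J^i_r(z)=0$ if and only if $\dim H^i(z,\K)\ge r$.

The group $G$ is finitely generated, and its relations define $\cH(G,\BB)$ as a
closed subscheme of a finite power of $\BB$. Let $P$ be its coordinate ring, and
$u\colon G\to\BB(P)$ the universal representation. Similarly, the flatness
equation defines $\F(\A,\bb)$ as a closed subscheme of $\A^1\otimes\bb$. Let
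$\oP$ be its coordinate ring, and $\ow\in\A^1\otimes\bb\otimes\oP$ the universal
flat connection. By base change to $\K$-points, the ideals
\[
J^i_r:=J^i_r(u)\subseteq P
\qquad\text{and}\qquad
\oJ^i_r:=J^i_r(\ow)\subseteq\oP
\]
have zero sets $\V^i_r(X,\iota)$ and $\R^i_r(\A,\theta)$, respectively.

\begin{prop}
\label{prop:ideals}
If a representation $\rho$ over $S$ is matched with a flat connection $\omega$
over $S$ on $\A$, then $J^i_r(\rho)=J^i_r(\omega)$ for all $i\le q$ and
$r\ge1$.
\end{prop}

\begin{proof}
By Krull's intersection theorem, it suffices to compare the two ideals in
$\Lambda=S/\m^n$, for each $n$. Let $L_j,c_j$ be the data attached to $\rho$ over
$\Lambda$, and $L'_j,c'_j$ those attached to $\omega$.

Consider the abelian category of $\Lambda$-linear functors from finitely
generated $\Lambda$-modules to $\Lambda$-modules. By Yoneda's lemma, the
functors $\Hom_\Lambda(L,-)$ with $L$ finitely generated are projective in this
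category, and each of them determines $L$ up to isomorphism. By (M2), the
sequences \eqref{eq:res} for $\rho$ and for $\omega$ are two projective
resolutions of one object.

For two projective resolutions $0\to Q_2\to Q_1\to Q_0$ and
$0\to Q'_2\to Q'_1\to Q'_0$ of one object, Schanuel's lemma, applied twice, gives
$Q_0\oplus Q'_1\oplus Q_2\cong Q'_0\oplus Q_1\oplus Q'_2$. Therefore
\[
L_i\oplus L_{i-1}\oplus\Lambda^{c'_{i-1}}
\;\cong\;
L'_i\oplus L'_{i-1}\oplus\Lambda^{c_{i-1}} .
\]
Taking $\Fitt_{r-1+c_{i-1}+c'_{i-1}}$ of both sides gives the claim.
\end{proof}

\section{Proofs of the theorems}
\label{sec:pfs}

We begin with two facts on power series, and then apply the preceding sections
to the universal families $\ow$ and $u$. Below, $x$ and $y$ are finite sets of
variables, and $\K\{x\}$ is the ring of convergent series. An \emph{analytic
algebra} is a quotient of such a ring by a proper ideal. Local $\K$-algebra maps
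between analytic algebras are given by substitution of convergent series, and
correspond to maps of analytic germs in the opposite direction.

\begin{theorem}[Artin {\cite[Theorem 1.2]{Ar}}]
\label{thm:artin}
Consider a finite system of polynomial equations, in finitely many unknowns,
with coefficients in $\K[x]$. Every solution in $\K[[x]]$ is congruent modulo
$(x)^2$ to a solution in $\K\{x\}$.
\end{theorem}

\begin{lemma}
\label{lem:count}
Let $R$ and $\oR$ be analytic algebras, with completions $\wR$ and $\woR$. Let
$a\colon R\to\oR$ and $\beta\colon\woR\to\wR$ be local $\K$-algebra maps, both
surjective on cotangent spaces. Then $a$ is an isomorphism.
\end{lemma}

\begin{proof}
For every $n$, the two maps induce surjections in opposite directions between
the finite-dimensional algebras $R/\m_R^n$ and $\oR/\m_{\oR}^n$. These
surjections are thus bijective, and $\ker a\subseteq\bigcap_n\m_R^n=0$.

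Write $\oR=\K\{x\}/\mathfrak{a}$. The series whose classes lie in $a(\m_R)$
include $\mathfrak{a}$, so they span $(x)/(x)^2$. By the inverse function
theorem, some of them form a system of local coordinates. Every element of
$\K\{x\}$ is a convergent series in these coordinates, so $a$ is onto.
\end{proof}

\subsection{Two formal maps}
\label{ss:two}

Assume the hypotheses of Theorem \ref{thm:B}. Write $P=\K[y]/I$ and
$\oP=\K[x]/\oI$, in coordinates that vanish at the base points. The analytic
algebras of $\cH(G,\BB)_{(1)}$ and $\F(\A,\bb)_{(0)}$ are $R=\K\{y\}/(I)$ and
$\oR=\K\{x\}/(\oI)$.

A representation over $S$ is the same as a local map $\wR\to S$. A flat
connection over $S$ on $\A$ is the same as a local map $\woR\to S$. Taking for
$S$ the dual numbers, we see that the two tangent spaces are
$\Hom(G,\K)\otimes\bb$ and $H^1(\A)\otimes\bb$. For the second one we use that
$\A^0=\K$, so that $H^1(\A)$ is the space of closed elements of $\A^1$. In either
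case, denote the tangent space by $T$. Then
\[
[z]_2\in T\otimes\m/\m^2=\Hom(T^*,\m/\m^2)
\]
is the map induced by $z$ on cotangent spaces.

Take $S=\woR$. By Propositions \ref{prop:model} and \ref{prop:mon}, the
universal connection $\ow$ is matched with some representation $\rho$ over $S$.
This representation is a local map
\[
\alpha\colon\wR\longrightarrow\woR .
\]
Since $[\ow]_2$ is the identity, (M1) shows that $\alpha$ is bijective on
cotangent spaces. Proposition \ref{prop:ideals} and base change give
\begin{equation}
\label{eq:ideals}
\alpha(J^i_r)\cdot\woR=\oJ^i_r\cdot\woR
\qquad\text{for all } i\le q,\ r\ge1 .
\end{equation}

Next take $S=\wR$. By Propositions \ref{prop:mon} and \ref{prop:model}, the
universal representation $u$ is matched with some flat connection on $\A$. This
connection is a local map
\[
\beta\colon\woR\longrightarrow\wR ,
\]
which is bijective on cotangent spaces for the same reason.

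\subsection{Proof of Theorem \ref{thm:B}(\ref{B1})}
\label{ss:B1}

For all but finitely many pairs $(i,r)$ with $i\le q$ and $r\ge1$, both $J^i_r$
and $\oJ^i_r$ are unit ideals. This holds for $q=\infty$ as well, since in that
case $c_i=0$ for large $i$.

Lift $\alpha(y)$ to a tuple $\hat y$ of series in $\K[[x]]$, without constant
terms. The fact that $\alpha$ is well defined means that $f(\hat y)$ is a
combination of the generators of $\oI$, for each generator $f$ of $I$. For each
of the finitely many remaining pairs $(i,r)$, choose polynomials $f_k(y)$
generating $J^i_r$ and polynomials $\bar f_l(x)$ generating $\oJ^i_r$. Equality
\eqref{eq:ideals} means that each $f_k(\hat y)$ is a combination of the
$\bar f_l$ and the generators of $\oI$, and that each $\bar f_l$ is a combination
of the $f_k(\hat y)$ and the generators of $\oI$.

Regard $\hat y$ and the coefficients of all these combinations as unknowns. We
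then have a formal solution of a finite polynomial system. Theorem
\ref{thm:artin} provides a convergent solution that agrees with it modulo
$(x)^2$. This solution defines a local map $a\colon R\to\oR$, which agrees with
$\alpha$ on cotangent spaces and satisfies
\begin{equation}
\label{eq:final}
a(J^i_r)\cdot\oR=\oJ^i_r\cdot\oR
\qquad\text{for all } i\le q,\ r\ge1 .
\end{equation}

By Lemma \ref{lem:count}, applied to $a$ and $\beta$, the map $a$ is an
isomorphism. Let $e\colon\F(\A,\bb)_{(0)}\to\cH(G,\BB)_{(1)}$ be the
corresponding isomorphism of germs. By \eqref{eq:final} and \S\ref{ss:eq}, it
carries $\R^i_r(\A,\theta)_{(0)}$ onto $\V^i_r(X,\iota)_{(1)}$ for $i\le q$ and
$r\ge1$. For $r=0$, these loci are the ambient germs. Passing to reduced germs
gives the statement in the form of \cite{DP}. \qed

\subsection{Proof of Theorem \ref{thm:B}(\ref{B2})}
\label{ss:B2}

Now $\bb$ is abelian, so flatness means $d\omega=0$. Thus $\F(\A,\bb)$ is the
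vector space $H^1(\A)\otimes\bb\cong\Hom(G,\bb)$. Take for $x$ linear coordinates
on this space, so that $\oI=0$. Take for $y$ the entries of the matrices
$u(\gamma)-1$, where $\gamma$ runs through a finite generating set of $G$ that
is closed under inverses.

For $\gamma\in G$, the period $\ow(\gamma)$ is the linear function
$\omega\mapsto\omega(\gamma)$ on $\Hom(G,\bb)$. Every $n\ge2$ is admissible, so by
(M1) the representation $\rho$ of \S\ref{ss:two} is given by
$\rho(\gamma)=\exp\ow(\gamma)$. Hence the series $\alpha(y)$ already converge,
and $\alpha$ is the completion of the map $a\colon R\to\oR$ induced by
$e(\omega)=\exp_\BB\circ\,\omega$. By Krull's intersection theorem,
\eqref{eq:ideals} implies \eqref{eq:final}. The last paragraph of
\S\ref{ss:B1} therefore applies to this map $a$. \qed

\subsection{Proof of Theorem \ref{thm:A}}
\label{ss:A}

Let $G$ and $G'$ be finitely generated groups with the same $1$-minimal model,
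and let $\BB$ and $\BB'$ have the same Lie algebra $\bb$. Choose classifying
spaces $X$ and $X'$ with finite $1$-skeleta. By definition, the common model maps
to $\Omega(X)$ and to $\Omega(X')$ by $1$-equivalences, so
$\Omega(X)\simeq_1\Omega(X')$.

Take $q=1$ and $V=0$. Propositions \ref{prop:mon} and \ref{prop:model} lead from
a $\BB$-representation of $G$ over $S$ to a flat connection on $\Omega(X)$, then
to one on $\Omega(X')$, and then to a $\BB'$-representation of $G'$. Each step
preserves the class $[z]_2$, and the same construction works in the opposite
direction. As in \S\ref{ss:two}, we obtain maps in both directions between the
completed local rings of $\cH(G,\BB)$ and $\cH(G',\BB')$ at $1$, bijective on
cotangent spaces. As in \S\ref{ss:B1}, Theorem \ref{thm:artin} replaces one of
them by a map of analytic algebras with the same cotangent map. This map is an
isomorphism, by Lemma \ref{lem:count}. \qed

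\begin{thebibliography}{00}

\bibitem{Ar} M.~Artin,
\emph{On the solutions of analytic equations},
Invent. Math. \textbf{5} (1968), 277--291.

\bibitem{Au} M.~Auslander,
\emph{Coherent functors}, in: Proc. Conf. Categorical Algebra (La Jolla, 1965),
pp.~189--231, Springer, New York, 1966.

\bibitem{Br} K.~S.~Brown,
\emph{Abstract homotopy theory and generalized sheaf cohomology},
Trans. Amer. Math. Soc. \textbf{186} (1973), 419--458.

\bibitem{BR} N.~Budur, M.~Rubi\'o,
\emph{L-infinity pairs and applications to singularities},
\texttt{arXiv:1804.06672}.

\bibitem{BW} N.~Budur, B.~Wang,
\emph{Cohomology jump loci of differential graded Lie algebras},
Compositio Math. \textbf{151} (2015), 1499--1528; \texttt{arXiv:1309.2264}.

\bibitem{DP} A.~Dimca, \c{S}.~Papadima,
\emph{Nonabelian cohomology jump loci from an analytic viewpoint},
Commun. Contemp. Math. \textbf{16} (2014), 1350025; \texttt{arXiv:1206.3773}.

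\bibitem{DPS} A.~Dimca, \c{S}.~Papadima, A.~Suciu,
\emph{Topology and geometry of cohomology jump loci},
Duke Math. J. \textbf{148} (2009), 405--457.

\bibitem{Du} J.~L.~Dupont,
\emph{Curvature and characteristic classes},
Lecture Notes in Math., vol.~640, Springer, Berlin, 1978.

\bibitem{Ei} D.~Eisenbud,
\emph{Commutative algebra with a view toward algebraic geometry},
Grad. Texts in Math., vol.~150, Springer, New York, 1995.

\bibitem{ESV} H.~Esnault, V.~Schechtman, E.~Viehweg,
\emph{Cohomology of local systems on the complement of hyperplanes},
Invent. Math. \textbf{109} (1992), 557--561; Erratum, ibid. \textbf{112} (1993), 447.

\bibitem{GM} W.~Goldman, J.~Millson,
\emph{The deformation theory of representations of fundamental groups of compact
K\"ahler manifolds}, Publ. Math. IH\'ES \textbf{67} (1988), 43--96.

\bibitem{GT} A.~G\'omez Tato,
\emph{Th\'eorie de Sullivan pour la cohomologie \`a coefficients locaux},
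Trans. Amer. Math. Soc. \textbf{330} (1992), 295--305.

\bibitem{Ka} H.~Karcher,
\emph{Riemannian center of mass and mollifier smoothing},
Comm. Pure Appl. Math. \textbf{30} (1977), 509--541.

\bibitem{MR} A.~Milham, C.~L.~Rogers,
\emph{On the Goldman--Millson theorem for $A_\infty$-algebras in arbitrary
characteristic}, \texttt{arXiv:2205.13099}.

\bibitem{PS} \c{S}.~Papadima, A.~Suciu,
\emph{Naturality properties and comparison results for topological and
infinitesimal embedded jump loci}, \texttt{arXiv:1609.02768}.

\bibitem{Sch} M.~Schlessinger,
\emph{Functors of Artin rings},
Trans. Amer. Math. Soc. \textbf{130} (1968), 208--222.

\bibitem{Su} A.~Suciu,
\emph{Koszul modules, holonomy Lie algebras, and resonance of groups and CDGAs},
\texttt{arXiv:2604.24986}.

\bibitem{S} D.~Sullivan,
\emph{Infinitesimal computations in topology},
Publ. Math. IH\'ES \textbf{47} (1977), 269--331.

\bibitem{Y} A.~Yekutieli,
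\emph{An averaging process for unipotent group actions},
\texttt{arXiv:math/0505170}.

\end{thebibliography}

\end{document}
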